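\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\K}{\overline{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[section]

\begin{document}
\title{Euclidean Weights and Euclidean Minima}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the norm of a number field of class number one can be turned
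into a multiplicative Euclidean function by changing it at only
$O((\log x)^8)$ prime ideals of norm up to $x$, provided the units are
primitive modulo enough primes. By a recent theorem of Grobner, this
covers every real quadratic field of class number one. We also prove that
the ordinary Euclidean minimum is rational and isolated for a positive
proportion of all totally complex quartic fields.
\end{abstract}

\section*{Introduction}

Let $K$ be a number field with ring of integers $\OO_K$. As in \cite{CL},
a map $f:\OO_K\to\R_{\ge0}$ is a Euclidean function if
\begin{enumerate}
\item[i)] $f$ takes only finitely many values below any given bound;
\item[ii)] $f$ vanishes at $0$ and nowhere else;
\item[iii)] given $a,b\in\OO_K$ with $b\neq0$, some $q\in\OO_K$ satisfies
$f(a-bq)<f(b)$.
\end{enumerate}
A multiplicative $f$ extends to $K$, and its Euclidean minimum is
$$M(f)=\sup_{\xi\in K}\ \inf_{q\in\OO_K}f(\xi-q).$$
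For $f=|N|$ we write $M(K)$. In this case
$M(\xi)=\inf_q|N(\xi-q)|$ makes sense for all $\xi$ in
$\K=K\otimes_\Q\R$. We call $M(K)$ isolated if there is a $\kappa<M(K)$
such that every $\xi\in\K$ has either $M(\xi)=M(K)$ or $M(\xi)\le\kappa$.

Two general questions lie behind the paper \cite{CL} of Cavallar and
Lemmermeyer. The first is whether the norm of a principal ring $\OO_K$ with
infinitely many units can be made Euclidean by giving new weights to some
prime ideals. This has been achieved for individual fields, with one
weighted prime and the help of a computer: for $\Q(\sqrt{69}\,)$ by Clark
\cite{Cl1}, for a number of cubic fields in \cite{Cl2,CL}, and recently for
$\Q(\sqrt{14}\,)$ by Cardon \cite{Car}. The general theorems of Weinberger
\cite{Wei}, Harper and Murty \cite{HM} and Grobner \cite{Gro}, on the other
hand, assert only that some Euclidean function exists. The closest general
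result is due to Lenstra \cite{Len2}. Under the generalized Riemann
hypothesis (GRH) he found that the smallest algorithm $\theta$ is additive,
with values $1$ and $2$ at the primes. Thus $2^\theta$ is multiplicative,
but it is bounded on the primes and differs from the norm at almost all of
them.

In Theorem \ref{T1} we answer the first question affirmatively, under a
hypothesis on primitive roots, if a very thin infinite set of primes may be
weighted. The hypothesis follows from GRH. It is known without GRH for large
classes of fields, among them all real quadratic fields.

The second question is the conjecture, going back to Barnes and
Swinnerton-Dyer \cite{BSD}, that $M(K)$ is rational, isolated and attained
at a point of $K$. Cerri \cite{Cer} proved it for non-CM fields of unit rank
at least $2$. In unit rank $1$ it has been verified for individual fields
and special families (see \cite{Lem}); as far as we know, these have density
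zero when the fields are ordered by discriminant. We prove the conjecture
for a positive proportion of the totally complex quartic fields, and we
determine $M(K)$ for them (Theorem \ref{T2} and Corollary \ref{C2}). For
every real quadratic field we show that $M(K)$ is attained, up to an error
of at most $2$, at a point fixed by the square of the smallest unit $\eps>1$
of norm $1$ (Theorem \ref{T3}).

Neither question is settled in its strongest form. Our weighted norms use
infinitely many primes, and we do not prove the conjecture of Barnes and
Swinnerton-Dyer in general.

\section{Weighted norms}

Let $S$ be a set of prime ideals of $\OO_K$. Choose a number $f(\fp)>1$ for
each $\fp\in S$, put $f(\fp)=N\fp$ for $\fp\notin S$, and extend $f$
multiplicatively to fractional ideals. With $f(\alpha)=f(\alpha\OO_K)$ and
$f(0)=0$ we obtain a {\em norm weighted at} $S$. The notion is due to
Lenstra \cite{Len1}; the case $\#S=1$ is the one studied in \cite{CL}.

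If $M(K)>1$, then a small perturbation of the norm is never Euclidean,
whether it is multiplicative or not:

\begin{prop}
If $M(K)>1$, then there is a $c>1$ with the following property. If a
Euclidean function $f$ satisfies
$|N\alpha|^a\ll f(\alpha)\ll|N\alpha|^b$ for all nonzero
$\alpha\in\OO_K$, where $a>0$, then $b\ge ca$.
\end{prop}

\begin{proof}
Choose $\xi\in K$ with $m=M(\xi)>1$, and a nonzero $\beta\in\OO_K$ with
$\beta\xi\in\OO_K$; then $|N\beta|>1$. Put $b_0=\beta^k$. If $\beta\mid b_j$,
division of $\xi b_j$ by $b_j$ leaves a remainder $b_{j+1}=b_j(\xi-q)$ with
$f(b_{j+1})<f(b_j)$. This remainder is a multiple of $b_j/\beta$, so we can
do this $k$ times. Then $f(b_k)<f(\beta^k)$ and
$|Nb_k|\ge m^k|N\beta|^k$. Letting $k\to\infty$ gives the assertion with
$c=1+\log m/\log|N\beta|$.
\end{proof}

For the rest of this section and in the next, $K$ has class number $1$.
For a nonzero ideal $\fm$, let $G(\fm)$ be the quotient of
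$(\OO_K/\fm)^\times$ by the image of the unit group. This is the ray class
group modulo $\fm$: the class of an ideal prime to $\fm$ is the class of any
of its generators.

\begin{lem}\label{L1}
Let $f$ be a weighted norm and $t>1$. Suppose that, for each nonzero ideal
$\fm\ne(1)$, every class of $G(\fm)$ contains an integral ideal $\fa$ with
$t f(\fa)\le f(\fm)$. Then $M(f)\le1/t$, and iii) holds.
\end{lem}

\begin{proof}
Write $\xi\in K\setminus\OO_K$ as $\alpha/\beta$ with $(\alpha,\beta)=1$.
Apply the hypothesis to $\fm=(\beta)$ and the class of $\alpha$. The ideal
$\fa$ has a generator $\rho\equiv\alpha\bmod\beta$. Hence
$\rho/\beta\equiv\xi\bmod\OO_K$ and $f(\rho/\beta)\le1/t$.
\end{proof}

\section{Weighted norms in fields of class number one}

Call a prime ideal $\fp$ {\em primitive} if $G(\fp)=1$, that is, if the
units map onto $(\OO_K/\fp)^\times$. Our hypothesis is
\begin{equation}\tag{P}
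\#\{\fp\text{ primitive}: N\fp\le x\}\gg \frac{x}{(\log x)^2}
\qquad\text{for all large }x.
\end{equation}
This is the estimate through which Harper and Murty \cite{HM} prove that
rings are Euclidean, and they obtain it for normal fields of unit rank at
least $4$. Under GRH it holds whenever the unit group is infinite
\cite{Wei,Len2}. The Main Theorem of Grobner's preprint \cite{Gro}, which
rests on the preprint \cite{OAI}, states that every totally real abelian
field $K\neq\Q$ has $\gg x/(\log x)^2$ primitive primes with $x<N\fp<2x$ for
all large $x$.

\begin{thm}\label{T1}
Let $K$ be a number field of class number $1$ satisfying {\rm(P)}, and let
$t\ge2$ be an integer. There is a set $S$ of prime ideals with
$$\#\{\fp\in S:N\fp\le X\}=O\big((\log X)^8\big),$$
and a norm $f$ weighted at $S$ with integer weights, such that $f$ is a
Euclidean function and $M(f)\le1/t$. Moreover, for each $c$ only finitely
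many integral ideals $\fm$ have $f(\fm)\le c$.
\end{thm}

Together with Grobner's theorem this gives

\begin{cor}
The ring of integers of a totally real abelian field, in particular of a
real quadratic field, is principal if and only if it is Euclidean for an
integer-valued norm weighted at $O((\log X)^8)$ primes of norm up to $X$.
Under GRH the same is true for every number field with infinitely many
units.
\end{cor}

Hypothesis (P) does not say in which ray classes the primitive primes lie.
We get around this with the large sieve, following an idea of Harper
\cite{Har} (see also \cite{HM}). Let $Q$ be large and put
$$x=x(Q)=\exp(Q^{1/8}),$$
so that $x>Q$. We call a prime ideal $\fq$ with $N\fq\le Q$ {\em $Q$-good}
if every class of $G(\fq)$ contains a primitive prime $\fp$ with
$x<N\fp\le x^2$.

\begin{claim}\label{Cl1}
All but $O(Q^{11/12})$ prime ideals of norm at most $Q$ are $Q$-good.
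\end{claim}

\begin{proof}
Let $n=[K:\Q]$, and let $Z$ be the number of primitive primes with
$x<N\fp\le x^2$. By (P) we have $Z\gg x^2/(\log x)^2$. By Dirichlet's unit
theorem, each of these primes has a generator $\pi$ whose coordinates in a
fixed integral basis are $O(x^{2/n})$. Choose one such generator for each
prime, and for a character $\psi$ of the additive group $\OO_K$ put
$T(\psi)=\sum_\pi\psi(\pi)$.

The large sieve inequality in $n$ dimensions \cite{Hux} says the following.
If $\mathcal A\subset\Z^n$ lies in a cube of side $H\ge1$, and the points
$\vartheta_i\in\R^n/\Z^n$ have mutual distances at least $\delta$, then
$$\sum_i\Big|\sum_{a\in\mathcal A}e(a\cdot\vartheta_i)\Big|^2
\ll_n(H+\delta^{-1})^n\,\#\mathcal A,$$
where $e$ is the standard character of $\R/\Z$.

We apply it to the nontrivial characters of all the groups $\OO_K/\fq$ with
$N\fq\le Q$. These are pairwise distinct as characters of $\OO_K$. They have
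the form $\alpha\mapsto e(\Tr(\lambda\alpha))$ with
$\lambda\in(\fq\fd)^{-1}/\fd^{-1}$, where $\fd$ is the different. If
$\lambda_1,\lambda_2$ belong to two different characters, then every element
of $\lambda_1-\lambda_2+\fd^{-1}$ is a nonzero element of
$(\fq_1\fq_2\fd)^{-1}$. Its norm is $\gg Q^{-2}$ in absolute value, so its
length is $\gg Q^{-2/n}$. Therefore
\begin{equation}\label{E1}
\sum_{N\fq\le Q}\ \sum_{\substack{\psi\bmod\fq\\ \psi\ne1}}|T(\psi)|^2
\ll (x^{2/n}+Q^{2/n})^nZ\ll x^2Z.
\end{equation}

Let $u(\fq)$ be the order of the image of the unit group modulo $\fq$, and
let $Z_a$ be the number of our generators with $\pi\equiv a\bmod\fq$. If
$\fq$ is not $Q$-good, then $Z_a=0$ for at least $u(\fq)$ residues $a$, and
Parseval's identity gives
$$\sum_{\substack{\psi\bmod\fq\\ \psi\ne1}}|T(\psi)|^2
=N\fq\sum_{a\bmod\fq}\Big(Z_a-\frac Z{N\fq}\Big)^2
\ge\frac{u(\fq)Z^2}{Q}.$$
By (\ref{E1}), the sum of $u(\fq)$ over these $\fq$ is
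$\ll Q(\log x)^2=Q^{5/4}$. So only $O(Q^{11/12})$ of them have
$u(\fq)>Q^{1/3}$.

Finally, (P) implies that there is a unit $\eps$ of infinite order. Each
prime with $u(\fq)\le Q^{1/3}$ divides the nonzero integer
$\prod_{1\le j\le Q^{1/3}}(\eps^j-1)$, whose norm has absolute value
$\exp(O(Q^{2/3}))$. There are only $O(Q^{2/3})$ such primes.
\end{proof}

\begin{claim}\label{Cl2}
Fix an ideal $\fm$ and a class $C\in G(\fm)$. For all large $Q$, the class
$C$ contains a $Q$-good prime $\fq$ with $Q/2<N\fq\le Q$.
\end{claim}

Indeed, by the prime ideal theorem for ray classes, $C$ contains
$\gg_\fm Q/\log Q$ primes in this range, and Claim \ref{Cl1} excludes fewer.

\medskip

We now construct $f$. Put $W=8t^4$ and begin with the values
$f(\fp)=\max(N\fp,W)$. We go through the stages $w=W,W+1,W+2,\dots$. At each
stage we {\em select} finitely many primes and lower their values. No prime
is selected twice.

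At the beginning of stage $w$, let $\mathcal M_w$ be the set of integral
ideals whose current value is $w$, leaving out the primes selected so far.
This set is finite, since only finitely many primes have been weighted and
all values at primes are at least $2$. For each $\fm\in\mathcal M_w$ and
each $C\in G(\fm)$ in turn, we perform the following step.
\begin{enumerate}
\item[(a)] Choose $Q$ so large that Claim \ref{Cl2} applies, that $x(Q)>Q$,
and that $Q/2$ exceeds $w$ and the norms of all primes selected so far.
\item[(b)] Select a $Q$-good prime $\fq\in C$ with $Q/2<N\fq\le Q$, and give
it the value $\lfloor w/t\rfloor$.
\item[(c)] In each class of $G(\fq)$ select one primitive prime $\fp$ with
$N\fp>x(Q)$, and give it the value $\lfloor w/t^2\rfloor$.
\end{enumerate}
From now on $f$ denotes the final weighted norm, and $S$ consists of the
selected primes and the primes of norm less than $W$. Every prime has value
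at least $W/t^2=8t^2$, and a prime selected at stage $w$ has value at least
$w/(2t^2)$.

\begin{claim}\label{Cl3}
If $\fm\ne(1)$ is not a selected prime and $f(\fm)=w$, then $w\ge W$ and
$\fm\in\mathcal M_w$.
\end{claim}

\begin{proof}
This is clear if no selected prime divides $\fm$. Suppose that $\fm$ is
divisible by a prime selected at stage $v$. The cofactor is not $(1)$, so
$$w\ge\frac v{2t^2}\cdot8t^2>v\ge W.$$
Thus all selected prime factors of $\fm$ were selected before stage $w$, and
$\fm$ already had its final value when this stage began.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We check the hypothesis of Lemma \ref{L1}. If $\fm\neq(1)$ is not a selected
prime, then by Claim \ref{Cl3} and (b) every class of $G(\fm)$ contains a
prime of value $\lfloor f(\fm)/t\rfloor$. If $\fm$ was selected in (b) at
stage $w$, then by (c) every class of $G(\fm)$ contains a prime of value
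$\lfloor w/t^2\rfloor\le f(\fm)/t$. If $\fm$ was selected in (c), then
$G(\fm)=1$ and we take $\fa=(1)$. Hence iii) holds and $M(f)\le1/t$.

A prime of value at most $c$ either has norm at most $c$ or was selected at
a stage $w\le2t^2c$. There are finitely many such primes, and hence finitely
many integral ideals of value at most $c$. In particular i) holds.

It remains to count $S$. Let $Q_1,Q_2,\dots$ be the numbers chosen in (a),
in order. Since the $j$-th step selects a prime of norm greater than
$x(Q_j)>Q_j$, we have $Q_{j+1}>2Q_j$. So (b) contributes $O(\log X)$ primes
of norm at most $X$. The $j$-th application of (c) selects at most $Q_j$
primes, and none of them has norm at most $X$ unless $Q_j<(\log X)^8$. The
sum of these $Q_j$ is at most $2(\log X)^8$.
\end{proof}

\section{Euclidean minima of complex quartic fields}

We return to the ordinary norm. Put $\fo=\Z[\sqrt2\,]$ and
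$\eps=1+\sqrt2$, and let a prime denote conjugation in $\Q(\sqrt2\,)$. For
elements of this field, $N$ and $\Tr$ are its own norm and trace. Let
$\delta=A+B\sqrt2\in\fo$ be totally positive, and consider the order
$R=\fo[\sqrt{-\delta}\,]$ in the totally complex quartic field
$K=\Q(\sqrt2,\sqrt{-\delta}\,)$. In this section $M(\xi)$ is formed with
$q\in R$.

The order does not change if $\delta$ is multiplied by a power of $\eps^2$,
so we may assume that $\Tr\delta$ is minimal. Since
$\Tr(\delta\eps^{\pm2})=2(3A\pm4B)$, we then have $2|B|\le A$.

\begin{thm}\label{T2}
Assume that $2|B|\le A$ and $N\delta>4$. Then
$$\max_{\xi\in\K}M(\xi)=\frac{N(1+\delta)}4=\frac{(A+1)^2-2B^2}{4}.$$
This minimum is isolated, and modulo $R$ it is attained only at
$\xi_0=(1+\sqrt{-\delta}\,)/\sqrt2$.
\end{thm}

\begin{cor}\label{C2}
Order the totally complex quartic fields by discriminant. Those for which
$M(K)$ is rational, isolated and attained at a point of $K$ have positive
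lower density.
\end{cor}

Put $\Delta=\sqrt{N\delta}>2$ and $r=\delta/\Delta$, so that
$\delta'=\Delta/r$. The number
$$C=\tfrac12(r+1/r)=A/\Delta$$
lies in $[1,\sqrt2\,]$ because $2|B|\le A$. Embed $\fo$ in $\R^2$ by
$\alpha\mapsto(\alpha,\alpha')$. A point of $\K$ is
$\xi=a+b\sqrt{-\delta}$ with $a=(a_1,a_2)$ and $b=(b_1,b_2)$ in $\R^2$, and
its norm is
\begin{equation}\label{E2}
N\xi=(a_1^2/r+\Delta b_1^2)(ra_2^2+\Delta b_2^2)
\le\tfrac14\big(F_r(a)+\Delta F_1(b)\big)^2,
\end{equation}
where $F_r(a)=a_1^2/r+ra_2^2$. This bound separates $a$ from $b$, and the
next lemma, used for $r$ and for $1$, takes care of both. Its second part is
a version of the fixed point argument of \cite{BSD}.

\begin{lem}\label{L2}
Let $r>0$ satisfy $C=\frac12(r+1/r)\le\sqrt2$, and let $a\in\R^2$.
\begin{enumerate}
\item[i)] $F_r\le\frac32$ at some point of $a+\fo$.
\item[ii)] If $a\not\equiv\frac12\sqrt2\bmod\fo$, then there is a $j\in\Z$
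such that $F_r\le\frac34C$ at some point of $\eps^ja+\fo$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $a=(u+v\sqrt2,\,u-v\sqrt2\,)$ with $u,v\in\R$. As a form in $u$ and
$v$, $F_r$ has leading coefficient $2C$ and determinant $8$. Hence
$$F_r(a)=2C(u-cv)^2+\frac4C\,v^2$$
for some real $c$. Translating first $v$ and then $u$ by integers, we find a
point of $a+\fo$ with
\begin{equation}\label{E3}
F_r\le\frac C2+\frac4C\,\|v\|^2,
\end{equation}
where $\|v\|$ is the distance from $v$ to $\Z$. This proves i), since
$\frac C2+\frac1C\le\frac32$ for $1\le C\le\sqrt2$.

Let $v_j$ be the $v$-coordinate of $\eps^ja$. From $\eps^2=2\eps+1$ we get
$v_{j+1}=2v_j+v_{j-1}$. If $\|v_j\|\le\frac14$ for some $j$, then
(\ref{E3}) gives the bound $\frac C2+\frac1{4C}\le\frac34C$. Otherwise
$v_j\equiv\frac12+d_j\bmod\Z$ with $|d_j|<\frac14$ for all $j\in\Z$. Then
$d_{j+1}-2d_j-d_{j-1}$ is an integer of absolute value less than $1$, so it
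vanishes. Thus $d_j$ is a linear combination of $\eps^j$ and $(\eps')^j$.
Being bounded on $\Z$, it is zero. We find $v\equiv\frac12$ and
$u=v_1-v_0\equiv0\bmod\Z$, that is, $a\equiv\frac12\sqrt2\bmod\fo$.
\end{proof}

\begin{claim}\label{Cl4}
$M(\xi_0)=\frac14N(1+\delta)=\frac14(\Delta^2+2C\Delta+1)$.
\end{claim}

\begin{proof}
The elements of $\xi_0+R$ are $\xi=(\alpha+\beta\sqrt{-\delta}\,)/\sqrt2$
with $\alpha\equiv\beta\equiv1\bmod\sqrt2$; in particular
$\alpha\beta\ne0$. With $\gamma=\alpha'\beta=m+n\sqrt2$ we have
$$4N\xi=(N\alpha)^2+\Delta^2(N\beta)^2+\Tr(\delta\gamma^2)$$
and
$$\Tr(\delta\gamma^2)=2A(m^2+2n^2)+8Bmn
\ge2A\big((|m|-|n|)^2+n^2\big)\ge2A.$$
So $4N\xi\ge1+\Delta^2+2A$, with equality for $\alpha=\beta=1$.
\end{proof}

\begin{claim}\label{Cl5}
Every $\xi\in\K$ with $\xi\not\equiv\xi_0\bmod R$ satisfies
$$4M(\xi)\le\max\Big\{\big(\tfrac34\Delta+\tfrac32\big)^2,\
\big(\Delta+\tfrac34C\big)^2\Big\}.$$
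\end{claim}

\begin{proof}
Without changing $M(\xi)$ we may multiply $\xi=a+b\sqrt{-\delta}$ by a power
of $\eps$, and translate $a$ and $b$ independently by elements of $\fo$.

If $b\not\equiv\frac12\sqrt2$, then Lemma \ref{L2}.ii) with $r=1$ lets us
arrange that $F_1(b)\le\frac34$. By Lemma \ref{L2}.i) we can then translate
$a$ so that $F_r(a)\le\frac32$, and (\ref{E2}) gives the first bound.

If $b\equiv\frac12\sqrt2$, then $a\not\equiv\frac12\sqrt2$, and we arrange
that $F_r(a)\le\frac34C$. Multiplication by $\eps$ fixes the class of
$\frac12\sqrt2$, so we may still take $b=\frac12\sqrt2$. Then $F_1(b)=1$, and
(\ref{E2}) gives the second bound.
\end{proof}

Both bounds in Claim \ref{Cl5} are smaller than $\Delta^2+2C\Delta+1$. For
the first, note that $\frac34\Delta+\frac32<\Delta+1$ since $\Delta>2$. For
the second, the difference is
$\frac12C\Delta+1-\frac9{16}C^2>2-\frac98$. Together with Claim \ref{Cl4}
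this proves Theorem \ref{T2}.

\begin{proof}[Proof of Corollary \ref{C2}]
Since $\fo$ is principal and $N\eps=-1$, every nonzero ideal of $\fo$ has a
totally positive generator $\delta$, which we normalize as above. Suppose
that the ideal is squarefree and divisible by $\sqrt2$. Then $X^2+\delta$ is
an Eisenstein polynomial at every prime dividing its discriminant
$-4\delta$. Hence $R=\OO_K$, the relative discriminant of $K$ is
$(4\delta)$, and $\disc K=1024\,N\delta$.

There are $\gg Y$ such ideals with $4<N\delta\le Y/1024$. A totally complex
quartic field has at most one real quadratic subfield, so $K$ determines
$(\delta)$ up to conjugation. Theorem \ref{T2} therefore applies to the
rings of integers of $\gg Y$ non-isomorphic fields of discriminant at most
$Y$. The number of all quartic fields with $|\disc K|\le Y$ is $O(Y)$; see
\cite{Bha,CDO}.
\end{proof}

\section{Euclidean minima of real quadratic fields}

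Let $K$ be a real quadratic field of discriminant $D$. By theorems of
Minkowski and Davenport, $M(K)$ has the order of magnitude $\sqrt D$ (see
\cite{Lem}). The following result thus locates $M(K)$, with relative error
$O(D^{-1/2})$, on an explicit finite set of points modulo $\OO_K$.

\begin{thm}\label{T3}
Let $\eps>1$ be a unit of norm $1$ in $K$. There is an $\eta\in K$ with
$(\eps^2-1)\eta\in\OO_K$ and $M(\eta)\ge M(K)-2$.
\end{thm}

\begin{proof}
Embed $K$ in $\R^2$ by $\alpha\mapsto(\alpha,\alpha')$, and put
$\Tr(x,y)=x+y$. Only finitely many classes $\eta\bmod\OO_K$ are in question.
So it suffices to find, for each $\xi\in K$ with $m=M(\xi)>2$, such an
$\eta$ with $M(\eta)\ge m-2$.

First we observe that
\begin{equation}\label{E4}
|x-y|\ge2m-\tfrac12\qquad\text{for all }(x,y)\in\xi+\OO_K.
\end{equation}
In fact, adding a rational integer does not change $x-y$ and lets us assume
$|x|\le\frac12$; then $|y|\ge2m$. The same bound holds on $\eps\xi+\OO_K$.
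As $x-y$ runs through a coset of $\sqrt D\,\Z$, we get
$\sqrt D\ge4m-1>7$. Hence $\eps>\eps-\eps'\ge\sqrt D>7$.

Choose $s_0,s_1\in[-\frac12,\frac12]$ such that $\Tr\xi+s_0$ and
$\Tr(\eps\xi)+s_1$ are integers, and solve
$$p/\eps+q=s_0,\qquad p+q/\eps=s_1.$$
Then $|p|,|q|\le\frac12(1-1/\eps)^{-1}\le\frac7{12}$. The point
$\eta=\xi+(p/\eps,q)$ has $\Tr\eta\in\Z$ and $\Tr(\eps\eta)\in\Z$. It
follows that $\eta\in K$, and that $\eta+\OO_K$ is stable under the two
norm-preserving involutions
$$\omega\mapsto\omega-\Tr\omega,\qquad
\omega\mapsto\omega-\eps^{-1}\Tr(\eps\omega).$$
In coordinates they send $(X,Y)$ to $(-Y,-X)$ and to
$(-Y/\eps^2,-\eps^2X)$. Their composite is multiplication by $\eps^2$, so
$(\eps^2-1)\eta\in\OO_K$.

The involutions act on $\log|Y/X|$ as the reflections in $0$ and in
$2\log\eps$. In computing $M(\eta)$ we may therefore restrict ourselves to
points $(X,Y)\in\eta+\OO_K$ with
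$$|X|\le|Y|\qquad\text{and}\qquad|Y/\eps|\le|\eps X|.$$
Write such a point as $(x+p/\eps,\,y+q)$ with $(x,y)\in\xi+\OO_K$. By
(\ref{E4}),
$$2|Y|\ge|X-Y|\ge2m-\tfrac12-\tfrac1{12}-\tfrac7{12},$$
so $|Y|\ge m-\frac7{12}$. The same argument for
$(\eps X,Y/\eps)=(\eps x+p,\,y/\eps+q/\eps)$ gives
$|\eps X|\ge m-\frac7{12}$. With $\mu=m/(m-\frac7{12})$ we conclude that
$$|y|\le|Y|+\tfrac7{12}\le\mu|Y|,\qquad
|\eps x|\le|\eps X|+\tfrac7{12}\le\mu|\eps X|.$$
Hence $|XY|\ge|xy|/\mu^2\ge m/\mu^2\ge m-\frac76$.
\end{proof}

\section{Some Open Problems}

Suppose that $K$ has class number $1$ and unit rank at least $2$. Can the
norm always be made Euclidean by weighting finitely many primes? For non-CM
fields, the results of \cite{Cer} leave only finitely many points with
$M(\xi)\ge1$. But raising the weights of their denominators can spoil the
remainders needed at other points, and we cannot show that this process
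stops.

The weights in Theorem \ref{T1} are far smaller than the norms they
replace. Is there always a Euclidean weighted norm with
$\log f(\fp)\asymp\log N\fp$?

Finally, the fields of Corollary \ref{C2} all contain $\sqrt2$. Does the
conjecture of Barnes and Swinnerton-Dyer hold for a positive proportion of
the real quadratic fields, or of the complex cubic fields, ordered by
discriminant?

\end{document}
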